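\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[The positive solutions of the Virasoro constraints]{The positive solutions of the Virasoro constraints associated with the circular ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Haine and Vanderstichelen showed that the deformed gap probabilities of the unitary circular ensemble satisfy a centerless Virasoro algebra of constraints with a boundary part. We prove a converse for every $\beta>0$, assuming neither that the random object is a point configuration nor that its total mass $n$ is an integer. It rests on a classification of all positive solutions of the constraints without boundary part. For $\beta\neq2$, only the circular ensembles and their duals occur. For $\beta=2$ and integer $n$, the positive solutions form a simplex. Its extreme points are a one-parameter family of random distributions on the circle, joining the unitary ensemble to the log-correlated Gaussian field. All the extreme points are KP tau functions, but only the unitary ensemble has gaps.
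\end{abstract}
\maketitle

\section{Introduction}
The eigenvalues $z_j=e^{\ii\varphi_j}$ of a Haar distributed matrix in $U(n)$ form the case $\beta=2$ of the circular ensemble $C\beta E_n$, whose density is $Z^{-1}\vert\Delta_n(z)\vert^\beta$, with $\Delta_n(z)=\prod_{j<l}(z_j-z_l)$. Put $p_k=\sum_j z_j^k$. The probability that an arc $(\eta,\theta)$ is free of eigenvalues is the value at $t=s=0$ of
\begin{equation}\label{tauint}
\tau_n(t,s;\eta,\theta)=\frac{1}{Z}\int_{[\theta,2\pi+\eta]^n}\vert\Delta_n(z)\vert^\beta\,
e^{\sum_{k\geq1}(t_kp_k+s_kp_{-k})}\,\dd\varphi_1\ldots\dd\varphi_n.
\end{equation}
For $\beta=2$, Haine and Vanderstichelen \cite{HV1} proved that this function solves
\begin{equation}\label{virb}
\frac{1}{\ii}\Big(e^{\ii k\theta}\frac{\partial}{\partial\theta}+e^{\ii k\eta}\frac{\partial}{\partial\eta}\Big)\tau=L_k^{(n)}\tau,\qquad k\in\mathbb{Z},
\end{equation}
where the operators $L_k^{(n)}$ act on $t,s$ and represent the centerless Virasoro algebra. Combining \eqref{virb} with the KP equation, in the manner of \cite{ASVM}, they recovered a differential equation of Tracy and Widom \cite{TW}. They later identified the $L_k^{(n)}$ with master symmetries of the Ablowitz--Ladik hierarchy \cite{HV2}. When the arc is empty, \eqref{virb} reduces to the constraints
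\begin{equation}\label{vir}
L_k^{(n)}\tau=0,\qquad k\in\mathbb{Z},
\end{equation}
of Bowick, Morozov and Shevitz \cite{BMS}, which contain the $sl_2$ constraints of \cite{AVM}.

Our motivation is the converse question: which probability laws satisfy these constraints? The number $n$ enters the operators only as a parameter, and nothing in \eqref{virb} or \eqref{vir} says that the $p_k$ are power sums of $n$ points. We therefore let them be the Fourier coefficients of an arbitrary random real distribution on the circle, of total mass $n\in\mathbb{R}$.

For \eqref{vir}, the complete answer is given in Section 3 (Theorem 3.2). If $\beta\neq2$, the total mass is quantized, and the law is a circular ensemble or its image under the duality $\beta\leftrightarrow4/\beta$. The unitary case is exceptional. For $\beta=2$ and an integer $n\geq0$, the laws are exactly the mixtures of those with Laplace transforms
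\begin{equation}\label{taux}
\tau_n^{(x)}(t,s)=\sum_\lambda x^{r(\lambda)}S_\lambda(t)S_\lambda(s),\qquad 0\leq x\leq1.
\end{equation}
Here $S_\lambda$ is the Schur polynomial, $r(\lambda)$ is the number of boxes $(i,j)$ of the partition $\lambda$ with $i-j=n$, and $0^0=1$. For $x=0$, \eqref{taux} is Gessel's expansion \cite{G} of the integral over $U(n)$. For $x=1$ the law is Gaussian. The laws in between are not Gaussian, and are not carried by point configurations.

The closest earlier results are the following. Morozov \cite{Mo} observed that, for $\beta=2$, the constraints \eqref{vir} leave some coefficients of degree greater than $n$ undetermined. We find all the formal solutions in Section 2 (Theorem 2.3). Eynard \cite{E} proved that the solutions of the loop equations of matrix models are contour integrals, for functionals on symmetric polynomials in a fixed number of variables. Bourgade and Huang \cite{BH}, followed by \cite{LE}, characterized the local limits of $\beta$-ensembles by loop equations, among point processes. In these uniqueness theorems the particles are part of the hypotheses. We have found no earlier classification without that hypothesis, and our result shows that uniqueness then fails exactly at $\beta=2$.

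In Section 4 we return to the boundary part and prove the converse of the theorem of \cite{HV1}, for all $\beta>0$ (Theorem 4.2). If the gap generating functions of a random distribution satisfy \eqref{virb}, and the gap probability tends to $1$ as the arc shrinks, then the distribution is a circular ensemble or a dual one.

\section{The formal solutions of the Virasoro constraints}
Throughout, $\kappa=\beta/2>0$, $n\in\mathbb{R}$ and $\mathbb{N}=\{0,1,2,\ldots\}$. Let $\mathcal{P}$ be the algebra of complex polynomials in independent variables $p_k$, $k\in\mathbb{Z}\setminus\{0\}$. We set $p_0=n$ and $\partial_k=\partial/\partial p_k$, and denote by $f\mapsto f^*$ the antilinear involution of $\mathcal{P}$ with $p_k^*=p_{-k}$. Formal power series in $t,s$ correspond to linear functionals $E$ on $\mathcal{P}$ through
\begin{equation*}
\tau(t,s)=E\Big[\exp\sum_{k\geq1}(t_kp_k+s_kp_{-k})\Big].
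\end{equation*}
Define operators $\ell_k=\delta_k+Q_k$ on $\mathcal{P}$ by
\begin{gather*}
\delta_k=\sum_{j\neq0}jp_{j+k}\partial_j,\qquad Q_0=0,\qquad Q_{-k}=-Q_k^*,\\
Q_k=\kappa\sum_{j=1}^{k-1}p_jp_{k-j}+\big(\kappa n+(1-\kappa)k\big)p_k,\qquad k\geq1.
\end{gather*}
We let $L_k^{(n)}\tau$ be the series corresponding to $E\circ\ell_k$. For $k\geq1$, this means
\begin{align*}
L_k^{(n)}={}&\kappa\sum_{j=1}^{k-1}\frac{\partial^2}{\partial t_j\partial t_{k-j}}+\big(\kappa n+(1-\kappa)k\big)\frac{\partial}{\partial t_k}+\sum_{j\geq1}jt_j\frac{\partial}{\partial t_{j+k}}\\
&-\sum_{j>k}js_j\frac{\partial}{\partial s_{j-k}}-\sum_{j=1}^{k-1}js_j\frac{\partial}{\partial t_{k-j}}-nks_k.
\end{align*}
The operator $L_{-k}^{(n)}$ is $-L_k^{(n)}$ with $t$ and $s$ exchanged, and $L_0^{(n)}=\sum_j j(t_j\partial_{t_j}-s_j\partial_{s_j})$. For $\kappa=1$ these are the operators of \cite{HV1}.

By a \emph{solution} we mean a functional with $E\circ\ell_k=0$ for all $k$, or the corresponding series solving \eqref{vir}. It is \emph{normalized} if $E[1]=1$. Two properties follow at once from the definitions. The first is the Leibniz rule
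\begin{equation}\label{leibniz}
\ell_k(fg^*)=(\ell_kf)g^*-f(\delta_{-k}g)^*=(\delta_kf)g^*-f(\ell_{-k}g)^*.
\end{equation}
The second is that the operators $\ell_k$ are unchanged by the \emph{duality}
\begin{equation}\label{dual}
p_k\mapsto-\kappa p_k,\qquad n\mapsto-\kappa n,\qquad\kappa\mapsto1/\kappa.
\end{equation}

The next proposition is Theorem 2.2 of \cite{HV1} when $\beta=2$. Its extension to all $\beta$ is a standard integration by parts (compare \cite{WF}), which we include for completeness.

\begin{proposition}
For $n\in\mathbb{N}$, the integral \eqref{tauint} satisfies \eqref{virb}, and for $\eta=\theta$ it satisfies \eqref{vir}. For all $n\in\mathbb{R}$, we have $[L_k^{(n)},L_l^{(n)}]=(k-l)L_{k+l}^{(n)}$.
\end{proposition}
\begin{proof}
For power sums of $n$ points and $k\geq1$, we have
\begin{equation*}
\sum_{j<l}\frac{z_j+z_l}{z_j-z_l}(z_j^k-z_l^k)=\sum_{m=1}^{k-1}p_mp_{k-m}+(n-k)p_k.
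\end{equation*}
This identity and its complex conjugate give, for all $k\in\mathbb{Z}$ and $f\in\mathcal{P}$,
\begin{equation*}
\vert\Delta_n\vert^{\beta}\,\ell_kf=\sum_{j=1}^n\frac{1}{\ii}\frac{\partial}{\partial\varphi_j}\Big(z_j^k\,f\,\vert\Delta_n\vert^{\beta}\Big).
\end{equation*}
Integrating over $[\theta,2\pi+\eta]^n$ yields \eqref{virb}, and the boundary terms cancel if $\eta=\theta$. The same formula shows that $([\ell_k,\ell_l]-(l-k)\ell_{k+l})f$ vanishes on configurations of $n$ points. This expression is a polynomial in $n$ and in finitely many $p_j$, which are algebraically independent for large $n$. It is therefore zero, and transposition gives the commutation relations.
\end{proof}

We shall use Jack functions, whose connection with Virasoro constraints goes back to \cite{AMOS}. Let $\Lambda=\mathbb{C}[p_1,p_2,\ldots]$, and let $J_\lambda\in\Lambda$ be the Jack functions of parameter $1/\kappa$. We normalize them to be orthonormal for the Jack scalar product, for which $p_1$ has adjoint $\kappa^{-1}\partial_1$. They have real coefficients, and equal the Schur functions $S_\lambda$ when $\kappa=1$. A box $(i,j)$ lies in row $i\geq1$ and column $j\geq1$, and its \emph{content} is $j-1-\kappa(i-1)$. The boxes that can be added to a given partition have distinct contents, and so do those that can be removed. We need three classical facts \cite[Chapter VI]{Ma}, \cite{St}.

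\begin{itemize}
\item[(J1)] $HJ_\lambda=h_\lambda J_\lambda$, where $h_\lambda$ is the sum of the contents of $\lambda$ and
\begin{equation*}
2H=\sum_{j,k\geq1}\big(jkp_{j+k}\partial_j\partial_k+\kappa(j+k)p_jp_k\partial_{j+k}\big)+(1-\kappa)\sum_{k\geq1}k(k-1)p_k\partial_k.
\end{equation*}
\item[(J2)] $p_1J_\lambda=\sum_\square\psi_{\lambda,\square}J_{\lambda+\square}$, the sum running over the addable boxes, with all $\psi_{\lambda,\square}>0$.
\item[(J3)] $J_{(1^m)}$ is proportional to the elementary symmetric function $e_m$. If $\lambda$ has more than $m$ rows, $J_\lambda$ lies in the ideal generated by $e_{m+1},e_{m+2},\ldots$
\end{itemize}
To a box $\square=(i,j)$ we attach the numbers
\begin{equation*}
a(\square)=\kappa n+j-1-\kappa(i-1),\qquad b(\square)=a(\square)+1-\kappa=a(i+1,j+1).
\end{equation*}
The products $J_\lambda J_\mu^*$ form a basis of $\mathcal{P}$. For $C\beta E_n$, the following relations amount to the known orthogonality and norms of Jack polynomials \cite[VI.10]{Ma}. The point is that they follow from the constraints alone.

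\begin{proposition}
Every solution satisfies $E[J_\lambda J_\mu^*]=\omega_\lambda\delta_{\lambda\mu}$, where
\begin{equation}\label{rec}
b(\square)\,\omega_{\lambda+\square}=a(\square)\,\omega_\lambda
\end{equation}
for every $\lambda$ and every addable box $\square$. Conversely, a functional of this form satisfies $E\circ\ell_k=0$ for $k=-1,0,1$.
\end{proposition}
\begin{proof}
For $f,g\in\Lambda$ put $G(f,g)=E[fg^*]$, and write $G_{\lambda\mu}=G(J_\lambda,J_\mu)$. We proceed in three steps.

\emph{Step 1}: The constraint $k=0$ says that $G_{\lambda\mu}=0$ unless $\vert\lambda\vert=\vert\mu\vert$. On $\Lambda$, the operator $\widetilde H=\sum_{k\geq1}k\,\ell_k\partial_k$ equals $2H+(\kappa n+1-\kappa)\ell_0$. Setting
\begin{equation*}
\Gamma=\sum_{j,k\geq1}jk\,p_{k-j}(\partial_kf)(\partial_jg)^*,
\end{equation*}
we obtain from \eqref{leibniz}
\begin{equation*}
\sum_{k\geq1}\ell_k\big((k\partial_kf)\,g^*\big)=(\widetilde Hf)g^*-\Gamma,\qquad
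\sum_{j\geq1}\ell_{-j}\big(f\,(j\partial_jg)^*\big)=\Gamma-f(\widetilde Hg)^*.
\end{equation*}
Adding these identities and applying $E$ gives $G(\widetilde Hf,g)=G(f,\widetilde Hg)$. By (J1), $G_{\lambda\mu}=0$ unless we also have $h_\lambda=h_\mu$.

\emph{Step 2}: By \eqref{leibniz}, the constraints $k=-1$ and $k=1$ read
\begin{equation}\label{pm1}
G(\delta_{-1}f,g)=G(f,\ell_1g),\qquad G(\ell_1f,g)=G(f,\delta_{-1}g).
\end{equation}
On $\Lambda$ we have
\begin{equation*}
\ell_1=[H,p_1]+(\kappa n+1-\kappa)p_1,\qquad\delta_{-1}=\kappa^{-1}[\partial_1,H]+n\partial_1.
\end{equation*}
Hence, by (J1) and (J2),
\begin{equation*}
\ell_1J_\lambda=\sum_\square b(\square)\psi_{\lambda,\square}J_{\lambda+\square},\qquad
\delta_{-1}J_\lambda=\sum_\square a(\square)\psi_{\lambda-\square,\square}J_{\lambda-\square}.
\end{equation*}
For diagonal $G$, each equation in \eqref{pm1} is thus equivalent to \eqref{rec}. It remains to show that $G$ is diagonal.

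\emph{Step 3}: Suppose that $G_{\lambda\mu}\neq0$ with $\lambda\neq\mu$, and take $\vert\lambda\vert=\vert\mu\vert$ minimal. Let $\square$ be a removable box of $\mu$ and $\nu=\mu-\square$. Among the partitions obtained by adding a box to $\nu$, only $\mu$ has the eigenvalue $h_\mu=h_\lambda$. In particular $\lambda$ is not one of them. Take $f=J_\lambda$ and $g=J_\nu$ in the first equation of \eqref{pm1}. Its left-hand side vanishes by minimality. By Step 1, its right-hand side is $b(\square)\psi_{\nu,\square}G_{\lambda\mu}$.

So $b$ vanishes on every removable box of $\mu$. Consequently there is only one such box, and $\mu$ is a rectangle with $b=0$ at its corner. The second equation of \eqref{pm1} gives the same conclusion for $\lambda$. Among rectangles of equal area, the content of the corner increases strictly with the width. Therefore $\lambda=\mu$, a contradiction. Proposition 2.2 is proved.
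\end{proof}

For $\beta=2$ this leads to a description of all formal solutions. We write $S_\lambda(t)$ for the value of $S_\lambda$ at $p_k=kt_k$. By \eqref{dual}, negative integers $n$ need not be treated separately.

\begin{theorem}
Let $\beta=2$.

\emph{(i)} If $n\notin\mathbb{Z}$, the only normalized solution is $\tau=\exp\sum_{k\geq1}kt_ks_k$.

\emph{(ii)} If $n\in\mathbb{N}$, the solutions are exactly the series
\begin{equation}\label{general}
\tau=\sum_\lambda c_{r(\lambda)}S_\lambda(t)S_\lambda(s),
\end{equation}
where $c_0,c_1,\ldots$ are arbitrary complex numbers and $r(\lambda)$ is as in \eqref{taux}.

\emph{(iii)} A normalized solution \eqref{general} is a tau function of the KP hierarchy in $t$ if and only if $c_r=x^r$ for some $x\in\mathbb{C}$.
\end{theorem}
\begin{proof}
(i) and (ii). Here $a=b=n+j-i$, so \eqref{rec} says that $\omega_\lambda$ does not change when a box off the diagonal $i-j=n$ is added. If $n\notin\mathbb{Z}$, all $\omega_\lambda$ are equal. If $n\in\mathbb{N}$, a partition with $r(\lambda)=r$ is obtained from the rectangle with $n+r$ rows and $r$ columns by adding such boxes. Thus \eqref{rec} means $\omega_\lambda=c_{r(\lambda)}$. By the Cauchy identity, $\tau=\sum_\lambda\omega_\lambda S_\lambda(t)S_\lambda(s)$, which gives the stated forms.

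Conversely, let $E$ be diagonal and satisfy \eqref{rec}. The operators $\ell_{\pm1},\ell_{\pm2}$ generate all the $\ell_k$ under commutation, so it is enough to check $E\circ\ell_{\pm2}=0$. The two cases differ by an exchange of $f$ and $g$, and we treat $\ell_2$. Let $\Omega S_\lambda=\omega_\lambda S_\lambda$, so that $G(f,g)=\langle\Omega f,g\rangle$ for the Hall scalar product. Put
\begin{equation*}
A=\tfrac12[H,p_2]+np_2=\sum_{j\geq1}jp_{j+2}\partial_j+\tfrac12p_1^2+np_2.
\end{equation*}
On $\Lambda$ we have $\ell_2=A+\frac12p_1^2$ and $\delta_{-2}=p_{-1}\partial_1+D$, where $D=\sum_{j\geq2}jp_{j-2}\partial_j$ has adjoint $A-\frac12p_1^2$. By \eqref{leibniz}, $E[\ell_2(fg^*)]=\langle Yf,g\rangle$, with
\begin{equation*}
Y=[\Omega,A]+\tfrac12\big(\Omega p_1^2+p_1^2\Omega\big)-p_1\Omega p_1.
\end{equation*}
The coefficient of $S_\mu$ in $YS_\lambda$ can be nonzero only if $\mu$ is $\lambda$ with two boxes added. There are two cases.

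If the boxes are not adjacent, the Murnaghan--Nakayama rule shows that $A$ does not contribute. The coefficient is $\omega_\mu+\omega_\lambda-\omega_{\lambda+\square}-\omega_{\lambda+\square'}$. It vanishes, because at least one of the two boxes is off the diagonal $i-j=n$.

If they form a domino, let $\nu$ be the intermediate partition. Let $a,a'$ be the values of $a$ on $\nu/\lambda$ and $\mu/\nu$, and put $\epsilon=a'-a=\pm1$. The coefficient of $S_\mu$ in $p_2S_\lambda$ is $\epsilon$, so the one in $AS_\lambda$ is $\epsilon(a+a')/2$. The coefficient in $YS_\lambda$ is then
\begin{equation*}
\epsilon\,\frac{a+a'}{2}(\omega_\mu-\omega_\lambda)+\frac{\omega_\mu+\omega_\lambda}{2}-\omega_\nu
=\epsilon\big(a'(\omega_\mu-\omega_\nu)+a(\omega_\nu-\omega_\lambda)\big),
\end{equation*}
which is zero by \eqref{rec}. Hence $Y=0$.

(iii) A series $\sum\xi_\lambda S_\lambda(t)$ with $\xi_\emptyset=1$ is a KP tau function if and only if the Giambelli relations $\xi_{(u\vert v)}=\det(\xi_{(u_i\vert v_j)})$ hold, in Frobenius notation; see \cite{HB}. For $\lambda=(u\vert v)$, the number $r(\lambda)$ counts the legs $v_j\geq n$. So, for $\xi_\lambda=c_{r(\lambda)}S_\lambda(s)$, the determinant equals $c_1^{r(\lambda)}S_\lambda(s)$. The relations therefore say that $c_r=c_1^r$ for all $r$. This completes the proof of Theorem 2.3.
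\end{proof}

\section{The positive solutions of the Virasoro constraints}
A functional is \emph{positive} if $E[ff^*]\geq0$ for all $f\in\mathcal{P}$. This holds for the moments of any random real distribution
\begin{equation}\label{rho}
\rho=\frac{1}{2\pi}\sum_{k\in\mathbb{Z}}p_ke^{-\ii k\varphi},\qquad p_{-k}=\overline{p_k},\qquad p_0=n,
\end{equation}
whose coefficients have moments of all orders. The circular ensemble is the case $\rho=\sum_j\delta_{z_j}$. If $m=-\kappa n\in\mathbb{N}$, we call \emph{dual ensemble} the law of $\rho=-\kappa^{-1}\sum_{j=1}^m\delta_{z_j}$, where the $z_j$ form the circular ensemble of size $m$ and parameter $4/\beta$.

For $\beta=2$ and $n\in\mathbb{N}$, let $E_x$ be the solution corresponding to \eqref{taux}, that is
\begin{equation*}
E_x[S_\lambda S_\mu^*]=x^{r(\lambda)}\delta_{\lambda\mu}.
\end{equation*}
We first realize $E_x$ by a larger ensemble, in a weight which oscillates on the scale of the spacing. Let $0<x\leq1$, $\alpha=\sqrt{1-x}$, $N>n$ and $M=N+n$. Denote by $E_x^N$ the expectation for $M$ points of the circle with density proportional to
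\begin{equation}\label{model}
\vert\Delta_M(z)\vert^2\prod_{j=1}^MW(z_j),\qquad W(z)=\frac{1-\alpha^2}{\vert1-\alpha z^N\vert^2},
\end{equation}
where $p_k=\sum_jz_j^k$ for $k\neq0$. The Fourier coefficients of $W$ are $m_k=\alpha^{\vert k\vert/N}$ if $N$ divides $k$, and $m_k=0$ otherwise. For $y=(y_0,\ldots,y_{M-1})\in\mathbb{Z}^M$, put $\chi_y=\det(z_j^{y_k})/\det(z_j^k)$. Andr\'eief's identity gives
\begin{equation}\label{andreief}
E_x^N\big[\chi_y\overline{\chi_{y'}}\big]=x^{-n}\det\big(m_{y_k-y'_l}\big)_{0\leq k,l<M}.
\end{equation}
Indeed, the normalizing matrix $(m_{k-l})$ splits along the residue classes modulo $N$. It has $n$ blocks of size $2$, each of determinant $1-\alpha^2=x$, and its other blocks are equal to $1$.

Let $\mathcal{P}_d$ be the span of the $S_\lambda S_\mu^*$ with $\vert\lambda\vert,\vert\mu\vert\leq d$. For $x=1$, the next statement is the moment identity of Diaconis and Shahshahani \cite{DS}.

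\begin{proposition}
If $N>2d+n$, then $E_x^N=E_x$ on $\mathcal{P}_d$.
\end{proposition}
\begin{proof}
We have $S_\lambda=\chi_y$, where $y$ lists the numbers $\lambda_i+M-i$, $1\leq i\leq M$, in increasing order. If $\vert\lambda\vert\leq d$, this set contains $\{0,\ldots,M-d-1\}$ and is contained in $\{0,\ldots,M+d-1\}$. By the assumption on $N$, it meets the class of each $u\in\{0,\ldots,N-1\}$ in one of the sets $\emptyset$, $\{u\}$ or $\{u,u+N\}$. So $y$ is determined by the number of its elements in each class.

The determinant in \eqref{andreief} vanishes unless these numbers agree for $y$ and $y'$. This proves the orthogonality. For $y=y'$, each class with two elements contributes a factor $x$. The number of these classes is
\begin{equation*}
\#\{i:\lambda_i+M-i\geq N\}=n+\#\{i>n:\lambda_i\geq i-n\}=n+r(\lambda),
\end{equation*}
which gives $E_x^N[S_\lambda S_\lambda^*]=x^{r(\lambda)}$.
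\end{proof}

We can now state the classification.

\begin{theorem}
Let $\beta>0$ and $n\in\mathbb{R}$. The normalized positive solutions of \eqref{vir} are the following.

\emph{(i)} If $\beta\neq2$, one exists if and only if $n\in\mathbb{N}$ or $-\beta n/2\in\mathbb{N}$. It is then unique, and is given by $C\beta E_n$ or by the dual ensemble, respectively.

\emph{(ii)} If $\beta=2$ and $n\notin\mathbb{Z}$, there is exactly one. The $p_k$, $k\geq1$, are then independent centered circular complex Gaussian variables of variance $k$.

\emph{(iii)} If $\beta=2$ and $n\in\mathbb{N}$, they are exactly the series
\begin{equation}\label{mixture}
\tau=\int_0^1\tau_n^{(x)}(t,s)\,\dd\sigma(x),
\end{equation}
where $\sigma$ is a probability measure on $[0,1]$, uniquely determined by $\tau$. The case of a negative integer $n$ follows by changing $\rho$ into $-\rho$.

Each of these solutions is the moment functional of a unique law of a random distribution \eqref{rho}.
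\end{theorem}
\begin{proof}
(i) The ensembles in the statement are positive solutions, by Proposition 2.1 and \eqref{dual}. Conversely, let $E$ be a normalized positive solution, so that $\omega_\lambda\geq0$ and $\omega_\emptyset=1$.

The function $a$ takes both signs, and it changes by $1-\kappa\neq0$ at each step along a diagonal. Start from a box where its sign is opposite to that of $1-\kappa$. Moving along the diagonal, we reach a box with $ab\leq0$. Among all boxes with $ab\leq0$, choose $\square=(i,j)$ with $i+j$ minimal, and let $\mu$ be the rectangle with corner $\square$.

All the other boxes of $\mu$ have $ab>0$, so $\omega_{\mu-\square}>0$ by \eqref{rec}. In the relation $b(\square)\omega_\mu=a(\square)\omega_{\mu-\square}$ we have $\omega_\mu\geq0$ and $a(\square)b(\square)\leq0$. This forces $a(\square)=0$. If $i,j\geq2$, then $b(i-1,j-1)=0$, against minimality. Hence $j=1$ and $n=i-1$, or $i=1$ and $-\kappa n=j-1$.

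By duality, it is enough to prove uniqueness for $n\in\mathbb{N}$. At the box $(n+1,1)$ we have $a=0$ and $b\neq0$. So \eqref{rec} and (J3) give $E[e_{n+1}e_{n+1}^*]=0$. By the Cauchy--Schwarz inequality, $e_{n+1}$ belongs to the ideal
\begin{equation*}
I=\{f\in\mathcal{P}:E[fg]=0\ \text{for all}\ g\in\mathcal{P}\}.
\end{equation*}
This ideal is stable under $\delta_1$, because $E[(\delta_1f)g]=-E[f\,\ell_1g]$. Since $\delta_1e_m=e_1e_m-(m+1)e_{m+1}$, it contains every $e_m$ with $m>n$. By (J3), $\omega_\lambda=0$ whenever $\lambda$ has more than $n$ rows. In the rows $i\leq n$ we have $b=\kappa(n-i)+j>0$, so \eqref{rec} determines the remaining $\omega_\lambda$.

(ii) This follows from Theorem 2.3 (i).

(iii) The functional $E_x$ is positive for $0<x\leq1$ by Proposition 3.1, and $E_0$ is the expectation for the unitary ensemble. So every series \eqref{mixture} is a normalized positive solution.

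Conversely, let $E$ be a normalized positive solution, written as in \eqref{general}. Define a linear form $\mathcal{L}$ on $\mathbb{C}[x]$ by $\mathcal{L}(x^r)=c_r$. For each $f\in\mathcal{P}$, $E_x[f]$ is a polynomial in $x$, and
\begin{equation*}
E[f]=\mathcal{L}\big(E_x[f]\big).
\end{equation*}
We shall prove that
\begin{equation}\label{hausdorff}
\mathcal{L}\big(x^r(1-x)^q\big)\geq0\qquad\text{for all } r,q\in\mathbb{N}.
\end{equation}
By Hausdorff's theorem \cite[VII.3]{F}, these inequalities and $c_0=1$ imply that $c_r=\int_0^1x^r\dd\sigma$ for a unique probability measure $\sigma$, which is \eqref{mixture}. We may assume that $R=r+q\geq1$.

\emph{Step 1: the test polynomials}. Fix $K\geq2$, and let
\begin{equation*}
B_i=\{n+(i-1)K,\ldots,n+iK-1\},\qquad1\leq i\leq R.
\end{equation*}
Put $d=R(n+RK+R)$, and fix $N>4d+n$. For $u\in B_1\times\cdots\times B_R$, define $y(u)$ from $(0,1,\ldots,M-1)$ by the replacements
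\begin{equation*}
u_i\mapsto u_i+N,\qquad N-i\mapsto-i,\qquad1\leq i\leq R,
\end{equation*}
each new entry staying in the place of the old one.

The entries of $y(u)$ are distinct. As a set, $y(u)$ contains the interval $\{n+RK,\ldots,N-R-1\}$, and the number of its elements on either side of this interval is the same as for $\{0,\ldots,M-1\}$. The sum of the elements above the interval has increased by $\sum_i(u_i+i)\leq d$. The sum of those below has decreased by the same amount. By Weyl's formula, $\pm\chi_{y(u)}$ is therefore the character of $U(M)$ with highest weight
\begin{equation*}
(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\mu_2,-\mu_1)
\end{equation*}
for two partitions with $\vert\lambda\vert=\vert\mu\vert\leq d$. By Koike's formula \cite{K}, this character is the value of $\sum_\xi(-1)^{\vert\xi\vert}S_{\lambda/\xi}S_{\mu/\xi'}^*$, where $\xi'$ is the conjugate partition. Thus $\chi_{y(u)}$ is the value of a polynomial $g_u\in\mathcal{P}_d$, which does not depend on $x$.

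\emph{Step 2: their scalar products}. We have $y_k(u)\equiv k$ modulo $N$. So, for $y=y(u)$ and $y'=y(v)$, the matrix in \eqref{andreief} is block diagonal. Its $n$ blocks of size $2$ are not affected by the replacements. The block of size $1$ with index $k$ equals $\alpha$ if $k$ occurs in exactly one of $u$ and $v$, and equals $1$ otherwise. Since $g_ug_v^*\in\mathcal{P}_{2d}$, Proposition 3.1 gives
\begin{equation}\label{gram}
E_x[g_ug_v^*]=\alpha^{2\#\{i:\,u_i\neq v_i\}}=\prod_{i=1}^R\big(1-x+x\,\delta_{u_iv_i}\big).
\end{equation}
This holds for $0<x\leq1$, and hence as an identity of polynomials in $x$.

\emph{Step 3: the inequalities}. For real functions $\xi_i$ on $B_i$, set $F=\sum_u\xi_1(u_1)\cdots\xi_R(u_R)\,g_u$. By \eqref{gram},
\begin{equation*}
E_x[FF^*]=\prod_{i=1}^R\bigg((1-x)\Big(\sum_{k\in B_i}\xi_i(k)\Big)^2+x\sum_{k\in B_i}\xi_i(k)^2\bigg).
\end{equation*}
For $i\leq r$, take $\xi_i$ with sum $0$ and sum of squares $1$. For $i>r$, take $\xi_i=1/K$. Then
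\begin{equation*}
0\leq E[FF^*]=\mathcal{L}\Big(x^r\big(1-x+x/K\big)^q\Big).
\end{equation*}
The degree of this polynomial is bounded independently of $K$. Letting $K\to\infty$ gives \eqref{hausdorff}.

It remains to prove the last assertion. In case (i) the $p_k$ are bounded, and in case (ii) they are Gaussian, so the laws are determined by their moments. In case (iii), we use $\sum_\lambda\vert S_\lambda(t)\vert^2=\exp\sum_kk\vert t_k\vert^2$. By the Cauchy--Schwarz inequality, the series \eqref{mixture} is an entire function of any finite set of the variables, the others being set to zero. The moments of every real linear combination of the $p_k$ thus have an entire exponential generating function, and there is at most one law with these moments.

By Proposition 3.1 and the method of moments, the sequence $(p_k)_{k\geq1}$ of the ensemble \eqref{model} converges in law as $N\to\infty$. The limit $\mathbb{P}_x$ has the moments $E_x$. We let $\mathbb{P}_0$ be the law of the unitary ensemble. The method of moments also shows that $\mathbb{P}_x$ is weakly continuous in $x\in[0,1]$, and $\int\mathbb{P}_x\,\dd\sigma(x)$ has the moments \eqref{mixture}. Finally, $p_k$ is the alternating sum of the $k$ hook Schur functions of degree $k$, so
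\begin{equation}\label{variance}
E_x[p_kp_{-k}]=\min(k,n)+x\max(k-n,0),\qquad k\geq1.
\end{equation}
This is at most $k$, so \eqref{rho} converges almost surely in the sense of distributions. The proof of Theorem 3.2 is complete.
\end{proof}

\begin{remark}
\emph{The law $\mathbb{P}_x$ is not Gaussian for $0<x<1$. Indeed, expanding $p_1^m$ in Schur functions gives, for $n\geq1$,
\begin{equation*}
E_x\vert p_1\vert^2=1,\qquad E_x\vert p_1\vert^{2n+2}=(n+1)!-(1-x).
\end{equation*}
For $n=0$ it gives $E_x\vert p_1\vert^2=x$ and $E_x\vert p_1\vert^4=2x$. By Theorem 2.3 (iii), the extreme points of the simplex \eqref{mixture} are exactly its KP tau functions. So the constraints \eqref{vir}, the KP hierarchy and positivity, even taken together, do not characterize the unitary ensemble.}
\end{remark}

\section{The circular ensembles and the boundary part of the constraints}
We now turn to \eqref{virb}. What separates the unitary ensemble from the other laws $\mathbb{P}_x$ is the presence of gaps. For a smooth function $g=\sum_k\hat g_kz^k$ on the circle, we write $\langle\rho,g\rangle=\sum_k\hat g_kp_k$.

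\begin{proposition}
Let $n\in\mathbb{N}$ and $0<x\leq1$. For every smooth real nonconstant function $\phi$, the variable $\langle\rho,\phi\rangle$ has a density under $\mathbb{P}_x$. In particular, $\rho$ vanishes on a given arc with probability zero.
\end{proposition}
\begin{proof}
The ensemble \eqref{model} is determinantal. Its kernel is the orthogonal projection $\Pi$ of $L^2(W\dd\varphi/2\pi)$ onto the polynomials of degree less than $M$. For a bounded function $g$, put $T_g=(1-\Pi)g\Pi$. The standard formulas for such ensembles read
\begin{equation*}
E_x^N\Big[\prod_jg(z_j)\Big]=\det(\Pi g\Pi),\qquad\operatorname{Var}\sum_jg(z_j)=\Vert T_g\Vert_{HS}^2,
\end{equation*}
the determinant being taken on the range of $\Pi$. If $\vert g\vert=1$, then $\vert\det(\Pi g\Pi)\vert^2=\det(\Pi-T_g^*T_g)$, and therefore
\begin{equation}\label{charN}
\Big\vert E_x^N\Big[\prod_jg(z_j)\Big]\Big\vert^2\leq\exp\Big(-\operatorname{Var}\sum_jg(z_j)\Big).
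\end{equation}

For $g=z^k$, the operator $T_g$ has norm at most $1$ and rank at most $\vert k\vert$. So $\operatorname{Var}p_k\leq\vert k\vert$ for all $N$. For smooth $g$, the modes $\vert k\vert>K$ thus contribute to the centered sum $\sum_jg(z_j)$ a term of $L^2$ norm at most $\sum_{\vert k\vert>K}\vert k\vert^{1/2}\vert\hat g_k\vert$, uniformly in $N$. By \eqref{variance}, the same bound holds under $\mathbb{P}_x$. Together with Proposition 3.1, this shows that the centered sum converges to $\langle\rho,g\rangle-n\hat g_0$, in law and in variance. By \eqref{variance} again, the limiting variance is at least $x\sum_k\vert k\vert\,\vert\hat g_k\vert^2$.

Take $g=e^{\ii u\phi}$ with $u$ real, and let $N\to\infty$ in \eqref{charN}. We get
\begin{equation*}
\Big\vert\int e^{\ii u\langle\rho,\phi\rangle}\,\dd\mathbb{P}_x\Big\vert^2\leq\exp\Big(-x\sum_k\vert k\vert\,\vert\hat g_k\vert^2\Big).
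\end{equation*}
H\"older's inequality gives
\begin{equation*}
\sum_kk^2\vert\hat g_k\vert^2\leq\Big(\sum_k\vert k\vert\,\vert\hat g_k\vert^2\Big)^{2/3}\Big(\sum_kk^4\vert\hat g_k\vert^2\Big)^{1/3}.
\end{equation*}
By Parseval's formula, the left-hand side is a positive multiple of $u^2$, and the last sum is $O(u^4)$ for $\vert u\vert\geq1$. Hence $\sum_k\vert k\vert\,\vert\hat g_k\vert^2\geq C\vert u\vert$ for $\vert u\vert\geq1$, with $C>0$. The characteristic function of $\langle\rho,\phi\rangle$ is thus integrable, and there is a density. The last statement follows by taking $\phi$ supported in the arc.
\end{proof}

Let $\rho$ be any random real distribution \eqref{rho}, of total mass $n\in\mathbb{R}$, whose coefficients have moments of all orders. For $\eta<\theta<\eta+2\pi$, define
\begin{equation*}
E_{\eta,\theta}[f]=\mathbb{E}\big[f\cdot\mathbf{1}\{\rho=0\ \text{on the arc}\ (\eta,\theta)\}\big],\qquad f\in\mathcal{P},
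\end{equation*}
and let $\tau(t,s;\eta,\theta)$ be the corresponding formal series. For the circular ensemble this is \eqref{tauint}.

\begin{theorem}
For every $\beta>0$, the following statements are equivalent.

\emph{(a)} The coefficients of $\tau(t,s;\eta,\theta)$ are differentiable in $\eta,\theta$, the constraints \eqref{virb} hold, and $\tau(0,0;\eta,\theta)\to1$ whenever the arc shrinks to a point.

\emph{(b)} Either $n\in\mathbb{N}$ and $\rho$ is distributed as $C\beta E_n$, or $-\beta n/2\in\mathbb{N}$ and $\rho$ is distributed as the dual ensemble.
\end{theorem}
\begin{proof}
That (b) implies (a) follows from Proposition 2.1 and \eqref{dual}. Assume (a). The Laurent polynomial $z^k(z-e^{\ii\eta})(z-e^{\ii\theta})$ vanishes at both ends of the arc. So the corresponding combination of three constraints \eqref{virb} has no boundary part:
\begin{equation*}
E_{\eta,\theta}\Big[\big(\ell_{k+2}-(e^{\ii\eta}+e^{\ii\theta})\ell_{k+1}+e^{\ii(\eta+\theta)}\ell_k\big)f\Big]=0,\qquad f\in\mathcal{P}.
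\end{equation*}
Let the arc shrink to a point $\zeta$ of the circle. The probability of the gap tends to $1$, so $E_{\eta,\theta}\to\mathbb{E}$ on $\mathcal{P}$ by the Cauchy--Schwarz inequality. We obtain
\begin{equation*}
\mathbb{E}[\ell_{k+2}f]-2\zeta\,\mathbb{E}[\ell_{k+1}f]+\zeta^2\,\mathbb{E}[\ell_kf]=0
\end{equation*}
for every $\zeta$, and hence $\mathbb{E}[\ell_kf]=0$. The moments of $\rho$ therefore form a normalized positive solution of \eqref{vir}, and the law of $\rho$ is one of those listed in Theorem 3.2. If $\beta\neq2$, this is (b).

Let $\beta=2$. The Gaussian law of Theorem 3.2 (ii) gives probability zero to every gap, so $n$ is an integer. By duality we may assume $n\in\mathbb{N}$, and the law is then $\int\mathbb{P}_x\,\dd\sigma(x)$. By Proposition 4.1, $\tau(0,0;\eta,\theta)\leq\sigma(\{0\})$ for every arc. Letting the arc shrink gives $\sigma(\{0\})=1$, which proves Theorem 4.2.
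\end{proof}

\section{Discussion and some open directions}
The theorem of \cite{HV1} passes from the ensemble to the constraints. Theorems 3.2 and 4.2 go in the opposite direction, and they also show that the existence of particles and the quantization of the total mass are consequences. For $\beta\neq2$, both follow from \eqref{vir} and positivity. For $\beta=2$, the two coefficients in the recursion \eqref{rec} vanish at the same boxes. This frees one constant for each box of a diagonal, and positivity turns these constants into the moments of a measure on $[0,1]$.

As a formal series, \eqref{taux} belongs to known families. It is a hypergeometric tau function in the sense of Orlov and Scherbin \cite{OS}. Moreover $r(\lambda)$ counts the points of $\{\lambda'_j-j\}$ in $[n,\infty)$, so \eqref{taux} is the thinned version of the Borodin--Okounkov expansion \cite{BO} of a Toeplitz determinant. The statements added here are that these series span all solutions of \eqref{vir}, degree by degree, and that they are Laplace transforms of probability laws exactly for $0\leq x\leq1$.

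The ensemble \eqref{model} also has precedents. Local statistics of unitary ensembles in oscillating potentials were studied by Baik \cite{B}. Duits and Kozhan \cite{DK} proved that ratios of Toeplitz determinants have limits governed by the right limits of the Verblunsky coefficients, and asked for explicit forms of these limits. The weight in \eqref{model} has a single nonzero Verblunsky coefficient, and Proposition 3.1 gives the limit in that case.

The search for a one-parameter family at $\beta=2$ was suggested by the exactly marginal boundary interaction of the free boson, found in \cite{CKLM} and \cite{PT}. We have not used that theory, nor proved that $\mathbb{P}_x$ is the law of its boundary field, and it would be interesting to do so. Two further problems remain open. One is to integrate the constraints, that is, to decide whether $\mathbb{P}_x$, $0<x<1$, is quasi-invariant and ergodic under the diffeomorphisms of the circle. The other is to classify the positive solutions of \eqref{virb} which, unlike those of Theorem 4.2, are not obtained by restricting a single law to gap events.

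\end{document}
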